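\documentclass{amsart}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{Contractible complexes and universal immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 57K20}
\keywords{Non-positive immersions, Miller--Schupp presentations}

\begin{document}

\begin{abstract}
We exhibit a contractible 2-complex with two 2-cells in which every finite connected 2-complex immerses, up to homotopy equivalence. The same holds for each Miller--Schupp complex with $n\ge 2$ whose extra relator is not conjugate to the stable letter in $BS(n,n+1)$. For every $n\ge1$ we also decide Wise's non-positive immersions property when this relator contains the stable letter at most three times. This completes a table of Fisher.
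\end{abstract}

\maketitle

\section{Introduction}

Wise \cite{Wise} proposed studying a 2-complex through the Euler characteristics of the complexes that immerse in it. We use the terminology of \cite{Fisher}.

\begin{definition}
An \emph{immersion} $Y\looparrowright X$ is a locally injective combinatorial map. Let $Y$ range over the finite connected complexes immersed in a 2-complex $X$. Then $X$ has \emph{non-positive immersions} (NPI) if $\chi(Y)>0$ forces $\pi_1Y=1$. It has \emph{contracting} NPI if $\chi(Y)>0$ forces $Y$ to be contractible, and \emph{weak} NPI (WNPI) if $\chi(Y)\le 1$ always.
\end{definition}

These properties pass to subcomplexes, and WNPI implies asphericity. The following would therefore have settled Whitehead's asphericity conjecture.

\begin{conjecture}[Wise {\cite[Conjecture 1.7]{Wise}}]
Contractible 2-complexes have contracting NPI.
\end{conjecture}

This is false. By a computer search, Fisher \cite{Fisher} found five Miller--Schupp presentations of the trivial group that fail WNPI; the immersed complex he displays has Euler characteristic $2$. Independently, Chemtov and Wise \cite{CW} found immersed spheres in Bing's house and in other spines of the 3-ball. In the opposite direction, Blufstein and Minian \cite{BM} proved contracting NPI for $\langle a,b\mid b,\,bab^{-1}a^{-2}\rangle$, a case that Fisher had left open.

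These results do not say whether contractibility of $X$ restricts $Y$ at all, or even bounds $\chi(Y)$. We show that it places no restriction on the homotopy type of $Y$. Call $X$ \emph{universal} if every finite connected 2-complex is homotopy equivalent to a finite complex immersed in $X$.

\begin{theorem}\label{thm:intro}
The presentation complex of $\langle a,b\mid ab^2ab^{-1},\ ba^2b^{-1}a^{-3}\rangle$ is contractible and universal.
\end{theorem}

In particular, every finitely presented group occurs as $\pi_1Y$, and every integer as $\chi(Y)$, for this one complex. The number of 2-cells is optimal: a contractible complex with one 2-cell has contracting NPI by Helfer--Wise \cite{HW} and Louder--Wilton \cite{LW}.

Section \ref{sec:examples} states the general form of Theorem \ref{thm:intro} and decides NPI for a large part of the Miller--Schupp family, including every case tabulated in \cite{Fisher}. Section \ref{sec:generating} constructs the immersions. No computer calculation is used.

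We do not classify the whole Miller--Schupp family; Remark \ref{rem:open} lists what is left. Nor do we settle the conjecture of Chemtov and Wise that contractible 2-complexes have non-positive \emph{towers}, in which only compositions of covering maps and inclusions are tested. The Miller--Schupp complexes satisfy that conjecture, since they have only two 2-cells \cite[Proposition 1.5]{CW}.

\section{Examples}\label{sec:examples}

Let $n\ge1$, and let $w$ be a cyclically reduced word in $a,b$ in which $b$ has exponent sum $1$. Write $X(n,w)$ for the presentation complex of
\[
\langle a,b\mid w,\ ba^nb^{-1}a^{-(n+1)}\rangle .
\]
This group is trivial by Miller and Schupp \cite{MS}. Since $\chi(X(n,w))=1$, the complex is contractible. Deleting the $w$-cell leaves a complex $K$ whose fundamental group is the Baumslag--Solitar group $G=BS(n,n+1)$.

Let $|w|_b$ be the number of letters $b^{\pm1}$ in $w$; it is odd. A \emph{pinch} is a cyclic subword $ba^{nk}b^{-1}$ or $b^{-1}a^{(n+1)k}b$. The word $w$ is conjugate in $G$ to a word without pinches. The number $\ell$ of letters $b^{\pm1}$ in such a word is the translation length of $w$ on the Bass--Serre tree. Since $a^{-nk}ba^{nk}=a^kb$ in $G$, we have $\ell=1$ if $w$ is conjugate to $b$ in $G$, and $\ell\ge3$ otherwise.

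\begin{theorem}\label{thm:universal}
If $n\ge2$ and $w$ is not conjugate to $b$ in $G$, then $X(n,w)$ is universal.
\end{theorem}

For $n=2$ the word $ab^2ab^{-1}$ has no pinch, so Theorem \ref{thm:intro} is a special case. The proof occupies Section \ref{sec:generating}. Say that $X$ is \emph{unbounded} if finite connected complexes of arbitrarily large Euler characteristic immerse in it. Universal complexes are unbounded.

\begin{theorem}\label{thm:class}
Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $n\ge2$ and $w$ has no pinch, or
\item $n\ge1$ and $|w|_b\le3$.
\end{enumerate}
If $|w|_b=1$, then $X(n,w)$ has contracting NPI. Otherwise $X(n,w)$ is unbounded and has neither NPI nor WNPI.
\end{theorem}

We begin with the last implication.

\begin{lemma}\label{lem:unbounded}
A finite contractible 2-complex $X$ that is unbounded has neither NPI nor WNPI.
\end{lemma}

\begin{proof}
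Failure of WNPI is immediate. There is a constant $c\ge1$ such that each edge of a complex immersed in $X$ lies in at most $c$ 2-cells. Take $Y\looparrowright X$ with $\chi(Y)>c$. Then $Y$ has a 2-cell, and its boundary is essential in the 1-skeleton because $H_2(X)=0$. So the 1-skeleton of $Y$ has a non-separating edge. Deleting the 2-cells through that edge leaves a connected complex with $\chi\ge1$ whose fundamental group maps onto $\Z$.
\end{proof}

A combinatorial map $Y\to X(n,w)$ is an immersion exactly when two conditions hold. Each vertex has at most one incoming and one outgoing edge with each label, and distinct 2-cells with the same relator have distinct base vertices. We write $xu$ for the endpoint of the path labelled $u$ from a vertex $x$.

In a finite immersed complex, the vertices and $a$-edges form \emph{$a$-intervals} (possibly single vertices) and \emph{$a$-circles}. The $b$-edges and the 2-cells over $K$ form chains, in which the $j$th edge runs from $xa^{(n+1)j}$ to $ya^{nj}$. We call a chain an \emph{annulus} if it closes up, and a \emph{strip} otherwise. Let $x,y$ lie on $a$-circles $C,C'$ of lengths $p,p'$. An edge from $x$ to $y$ can be completed to an annulus from $C$ to $C'$ precisely when
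\begin{equation}\label{eq:annulus}
\frac{p}{\gcd(p,n+1)}=\frac{p'}{\gcd(p',n)} .
\end{equation}
This annulus has degree $(n+1)/\gcd(p,n+1)$ over $C$ and degree $n/\gcd(p',n)$ over $C'$. Its edges leave $C$ along one residue class modulo $\gcd(p,n+1)$, and enter $C'$ along one residue class modulo $\gcd(p',n)$.

The case $n=1$ of the next proposition is the theorem of Blufstein and Minian \cite{BM}.

\begin{proposition}\label{prop:npi}
For all $n\ge1$ and $k\in\Z$, the complex $X(n,ba^k)$ has contracting NPI.
\end{proposition}

\begin{proof}
Let $Y\looparrowright X(n,ba^k)$ be finite and connected. The $j$th edge of a chain can lie on a $w$-cell only if $ya^{nj+k}=xa^{(n+1)j}$. On an $a$-interval this determines $j$. On an $a$-circle of length $p$ it determines $j$ modulo $p$, and the chain has at most $p$ edges. So each chain carries at most one $w$-cell.

Suppose an annulus carries a $w$-cell. It then joins a circle to itself, and \eqref{eq:annulus} makes the length of this circle coprime to $n(n+1)$. The annulus therefore supplies an incoming and an outgoing $b$-edge at every vertex of the circle. Hence $Y$ consists of the circle, the annulus and one $w$-cell. Thus $\pi_1Y=\langle c,t\mid tc^nt^{-1}=c^{n+1},\,t\rangle=1$ and $\chi(Y)=1$, so $Y$ is contractible.

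Otherwise, collapse each strip from its two ends onto a single edge, choosing the edge on a $w$-cell if there is one. Then collapse each $w$-cell through its $b$-edge. What remains consists of $I$ intervals, $E$ edges labelled $b$, and $c$ connected unions of circles and annuli. Each such union has Euler characteristic $0$, so $\chi(Y)=I-E$. Connectedness gives $E\ge I+c-1$. If $\chi(Y)\ge1$, then $c=0$ and what remains is a tree.
\end{proof}

Theorem \ref{thm:universal} says nothing about $n=1$, where $\ell$ is always $1$. To reach this case we prove a criterion that applies to any finite contractible 2-complex $X$.

Let $M\subset X$ be the complement of one open 2-cell. Then $\chi(M)=0$, and $H_1(M)\cong\Z$ is generated by the attaching loop $t$ of that cell. Let $M'$ be the infinite cyclic cover. Collapse a maximal tree of $M$ and choose a basis of $\pi_1M^1$ in which all elements but one are null-homologous in $M$. The boundary map from the 2-chains to the 1-cycles of $M'$ is then a square matrix over $\Z[t^{\pm1}]$. Its determinant is the Alexander polynomial $\Delta$ of $M$. The \emph{breadth} of $\Delta$ is the difference between its largest and smallest exponents.

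\begin{theorem}\label{thm:alexander}
If $\Delta$ has breadth $d\ge2$, then $X$ is unbounded.
\end{theorem}

\begin{proof}
Let $q$ be a prime dividing neither extreme coefficient of $\Delta$. Put $N=\pi_1M'$, so that $\pi_1M=N\rtimes\langle t\rangle$. Reducing the matrix modulo $q$ shows that $V=H_1(N;\F_q)$ has dimension $d$ and that $H_2(M';\F_q)=0$. Hence $H_2(N;\F_q)=0$.

By Stallings \cite{Stallings}, a homomorphism that is bijective on $H_1(-;\F_q)$ and surjective on $H_2(-;\F_q)$ induces isomorphisms modulo every term of the lower $q$-central series. Apply this to a map from the free group of rank $d$ to $N$ that sends a basis to a basis of $V$. It follows that $N$ has the same quotients by its Zassenhaus filtration $N=N_1\supset N_2\supset\cdots$ as that free group. By Lazard \cite{Lazard}, $\bigoplus_k N_k/N_{k+1}$ is therefore the free restricted Lie algebra on $V$. In particular $N/N_{k+1}$ is finite, and $N_k/N_{k+1}$ contains the degree $k$ part $L_k(V)$ of the free Lie algebra as a $t$-invariant subspace.

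Triangularise $t$ on $V\otimes\overline{\F}_q$. Let $\zeta_1,\zeta_2$ be its first two diagonal entries, and choose $m\ge1$ with $\zeta_1^m=\zeta_2^m=1$. The free Lie algebra on two generators is non-zero in bidegree $(m,m)$. So $\zeta_1^m\zeta_2^m=1$ is an eigenvalue of $t$ on $L_{2m}(V)$, and conjugation by $t$ fixes at least $q$ elements of $N/N_{2m+1}$.

The cosets of $N_{2m+1}\rtimes\langle t\rangle$ in $\pi_1M$ are the elements of $N/N_{2m+1}$, with $t$ acting by conjugation. The corresponding finite connected cover of $M$ has Euler characteristic $0$ and contains at least $q$ closed lifts of $t$. Attaching a 2-cell along each gives $Y\looparrowright X$ with $\chi(Y)\ge q$, and $q$ may be arbitrarily large.
\end{proof}

For example, all the Akbulut--Kirby complexes $\langle x,y\mid xyx=yxy,\ x^k=y^{k+1}\rangle$ are unbounded, since the first relator has $\Delta=t^2-t+1$. The hypothesis $d\ge2$ cannot be weakened: the subcomplex $K$ of $X(n,b)$ has $d=1$, and Proposition \ref{prop:npi} applies. One case of Theorem \ref{thm:class} with $d=1$ needs a direct argument.

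\begin{proposition}\label{prop:exception}
The presentation complex of $\langle a,b\mid aba^{-1}b^{-2},\ bab^{-1}a^{-2}\rangle$ is unbounded.
\end{proposition}

\begin{proof}
Take vertices $y_0,\dots,y_5$ and edges
\[
a:\ \ y_0\to y_0,\quad y_2\to y_1\to y_4,\quad y_3\to y_5;
\qquad
b:\ \ y_0\to y_1\to y_2\to y_3,\quad y_4\to y_5 .
\]
The first relator closes up at $y_0$ and at $y_1$, and the second closes up at $y_2$. Attaching these three 2-cells gives an immersed complex $D$ with $\chi(D)=6-8+3=1$. No $b$-edge enters $y_0$.

By \eqref{eq:annulus} with $n=1$, a circle of length $2p$ can be joined by two outgoing annuli, one for each parity class, to two circles of length $p$. Starting from a circle of length $2^k$, repeat this to obtain a binary tree of circles and annuli. It has Euler characteristic $0$. Its $2^k$ leaves are $a$-loops with no outgoing $b$-edge. Identify each of them with the $a$-loop at $y_0$ in its own copy of $D$. The result is immersed and has Euler characteristic $2^k$.
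\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Proposition \ref{prop:npi} deals with $|w|_b=1$. In the other cases it suffices, by Lemma \ref{lem:unbounded}, to prove unboundedness. Under (i) this follows from Theorem \ref{thm:universal}, so let $|w|_b=3$.

The homotopy types immersed in a presentation complex do not change if we conjugate or invert a relator, or apply an automorphism of the free group $F$ on the generators (compare \cite{Fisher, Wilton}). Indeed, an immersed complex is described up to homotopy by a finitely generated subgroup $A\le F$ and finitely many distinct pairs $(r,Ag)$, with $r$ a relator and $grg^{-1}\in A$. Conversely, all such data are realised on finite subgraphs of Schreier graphs.

Cyclically, $w=a^iba^kba^jb^{-1}$ with $i,j\neq0$. The substitution $b\mapsto a^{-k}b$ sends the other relator to a conjugate of itself, so we may assume that $w=a^ib^2a^jb^{-1}$. The Alexander polynomial of $\langle a,b\mid w\rangle$ is the Fox derivative $\partial w/\partial b$ evaluated at $a=t$, $b=t^{-i-j}$, namely
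\[
t^i+t^{-j}-1 .
\]
Theorem \ref{thm:alexander} applies unless $i=-j=\pm1$. In that case, if $n\ge2$ then $w$ has no pinch, and Theorem \ref{thm:universal} applies. If $n=1$, the substitution $a\mapsto a^{-1}$ lets us assume $(i,j)=(-1,1)$. Then $w^{-1}$ is conjugate to $aba^{-1}b^{-2}$, and Proposition \ref{prop:exception} applies.
\end{proof}

Every word of length at most $6$ has $|w|_b\le3$, so Theorem \ref{thm:class} covers all fourteen rows of \cite[Table 1]{Fisher}. The row $w=b$ has contracting NPI, and the other thirteen are unbounded. Table \ref{tab} lists the eight rows not decided in \cite{Fisher} or \cite{BM}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|}\hline
$w$ & $(i,j)$ & $X(1,w)$ is unbounded by\\\hline
$ab^2a^{-1}b^{-1}$ & $(1,-1)$ & Proposition \ref{prop:exception}\\
$ab^{-1}a^{-1}b^2$ & $(-1,1)$ & Proposition \ref{prop:exception}\\
$ab^{-1}(a^{-1}b)^2$ & $(-1,1)$ & Proposition \ref{prop:exception}\\
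$a^2b^2ab^{-1}$ & $(2,1)$ & Theorem \ref{thm:alexander}\\
$a^2b^{-1}a^{-1}b^2$ & $(-1,2)$ & Theorem \ref{thm:alexander}\\
$ab^2a^{-2}b^{-1}$ & $(1,-2)$ & Theorem \ref{thm:alexander}\\
$a^{-2}b^2a^{-1}b^{-1}$ & $(-2,-1)$ & Theorem \ref{thm:alexander}\\
$a^{-2}b^{-1}a^{-1}b^2$ & $(-1,-2)$ & Theorem \ref{thm:alexander}\\\hline
\end{tabular}
\medskip
\caption{The remaining rows of Fisher's table.}\label{tab}
\end{table}

\begin{remark}\label{rem:open}
Our results decide NPI and WNPI for $X(n,w)$ unless three conditions hold at once: $w$ is conjugate to $b$ in $G$, $|w|_b\ge5$, and $\langle a,b\mid w\rangle$ has Alexander polynomial of breadth at most $1$. We do not know whether NPI always forces $|w|_b=1$. We also do not know whether any $X(1,w)$ is universal.
\end{remark}

\section{Generating immersions}\label{sec:generating}

We now prove Theorem \ref{thm:universal}. Throughout, $n\ge2$, $\ell\ge3$ and $X=X(n,w)$. Given a presentation, we will build an immersed complex that is homotopy equivalent to a graph and contains disjoint $a$-circles representing the relators. We will then cap these circles with contractible immersed complexes.

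The caps come first. Completing a graph of circles to a covering space by trees of annuli, as we do below, is the forest saturation of a pre-action in the sense of \cite{CGLMS}; see also \cite{FLMS}.

\begin{lemma}\label{lem:cap}
Let $L\ge1$ be coprime to $n(n+1)$, let $\mu\ge0$, and let $\nu>|w|$. There is a finite contractible complex $D\looparrowright X$ containing an $a$-circle of length $Ln^\mu(n+1)^\nu$ that no $b$-edge enters.
\end{lemma}

\begin{proof}
Let $\bar w=b^{\epsilon_1}a^{k_1}\cdots b^{\epsilon_\ell}a^{k_\ell}$ be a word without pinches that is conjugate to $w$ in $G$. Extend the $\epsilon_i$ and $k_i$ periodically, and choose integers $h_i$ with $h_i-h_{i-1}=\epsilon_i$. Then $h_{i+\ell}=h_i+1$, so the numbers
\[
\mu_i=h_i-\min_{j\ge i}h_j,\qquad \nu_i=\max_{j\le i}h_j-h_i
\]
are $\ell$-periodic and lie in $[0,\ell]$. For $i\in\Z/\ell$, take an $a$-circle $C_i$ of length $Ln^{\mu_i}(n+1)^{\nu_i}$ with a marked vertex $x_i$.

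If $i,i'$ are consecutive, in either order, and $h_{i'}=h_i+1$, then
\[
\mu_i=\max(\mu_{i'}-1,0),\qquad \nu_{i'}=\max(\nu_i-1,0).
\]
This gives \eqref{eq:annulus} for an annulus from $C_i$ to $C_{i'}$. So we can join $C_{i-1}$ and $C_i$ by an annulus in which $x_{i-1}a^{k_{i-1}}b^{\epsilon_i}=x_i$. Call the resulting cycle of annuli $W$. By construction $\bar w$ closes up in $W$.

We check that $W$ is immersed. If both annuli at $C_i$ enter it, then $\mu_i\ge1$. They use different classes modulo $n$, because $n\nmid k_i$. If both leave $C_i$, then $\nu_i\ge1$, and they use different classes because $n+1\nmid k_i$.

The annuli have degree $1$ over their circles, with two exceptions. At the step where $h$ reaches a new maximum, the degree over the lower circle is $n+1$. At the step where $h$ leaves a level for the last time, the degree over the upper circle is $n$. Each of these happens once per period, at a step with $\epsilon_i=1$. Killing $\bar w$ in $\pi_1W$ therefore gives
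\[
\langle c_i\ (i\in\Z/\ell)\mid c_{i-1}^{\,d_i}=c_i^{\,d_i'}\rangle,
\]
where one $d_i$ equals $n+1$, one $d'_i$ equals $n$, and all other exponents equal $1$. This group is $\langle c\mid c^{n+1}=c^n\rangle=1$.

Now enlarge $W$. Whenever a circle of length $p$ has a class without outgoing $b$-edges, attach an annulus there leading to a new circle of length $np/\gcd(p,n+1)$. Whenever it has a class without incoming $b$-edges, attach an annulus coming from a new circle of length $(n+1)p/\gcd(p,n)$. Each new annulus has degree $1$ over its new circle. In the limit we obtain a covering space $W'$ of $K$ that deformation retracts to $W$. In $W'$ the word $w$ closes up along a loop $\omega$ freely homotopic to the $\bar w$-loop. As $\omega$ must meet $W$, it stays within $|w|$ annuli of $W$.

Choose $i$ at which $h$ reaches a new maximum. Since $\ell>1$ we have $\epsilon_{i+1}=-1$. So $C_i$ has length $Ln^{\mu_i}$, and no $b$-edge of $W$ leaves it. Follow outgoing annuli of $W'$ from $C_i$ to a circle of length $Ln^{\mu+\nu}$; note that $\mu+\nu>\mu_i$. This circle has $n\ge2$ incoming annuli. Leave it backwards along a different one, and continue backwards along incoming annuli for $\nu$ steps in all. We arrive at a circle $C$ of length $Ln^\mu(n+1)^\nu$, more than $|w|$ annuli away from $W$.

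Let $D$ consist of $W$, the chain of annuli leading to $C$, the circles and annuli traversed by $\omega$, and a $w$-cell attached along $\omega$. Then $\pi_1D=1$ and $\chi(D)=1$, so $D$ is contractible. The only annulus of $D$ at $C$ is outgoing.
\end{proof}

Next we recall the geometry of $G$. Its Bass--Serre tree $T$ has vertices $g\langle a\rangle$ and directed edges $g\langle a\rangle\to gb\langle a\rangle$. Each vertex has $n+1$ outgoing and $n$ incoming edges. The group $G$ preserves directions and is transitive on edges. The exponent sum in $b$ defines a height $\hgt$ on $G$ and on the vertices of $T$.

Put $\lambda=(n+1)/n$, and define $\xi:G\to\mathbb Q$ by
\[
\xi(1)=0,\qquad \xi(gb)=\xi(g),\qquad \xi(ga)=\xi(g)+\lambda^{\hgt g}.
\]
This identifies the universal cover $\tilde K$ with $T\times\R$. The $a$-edges over a vertex $v$ have length $\lambda^{\hgt v}$, and the 2-cells are rectangles. An element $g$ acts diagonally, by $r\mapsto\lambda^{\hgt g}r+\xi(g)$ on the second factor.

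The stabiliser of a vertex $v$ is generated by a conjugate $a_v$ of $a$. For an edge $v\to v'$, the stabiliser is generated by $a_v^{n+1}=a_{v'}^n$. Two facts follow.
\begin{enumerate}[label=(T\arabic*)]
\item If $\tau\subset T$ is a finite subtree and $N$ is a large power of $n(n+1)$, then $a^N$ fixes $\tau$ pointwise. It translates $\tau\times\R$ by $N$.
\item The element $a_v^{\,n^\ell}$ moves every outgoing edge at $v$. It fixes every path from $v$ whose heights stay in $[\hgt v-\ell,\ \hgt v]$.
\end{enumerate}

\begin{definition}
A \emph{half-tree} is a component of the complement of an open edge of $T$. A \emph{configuration} is a tuple $(P_0,\dots,P_m)$ of pairwise disjoint half-trees. It is \emph{narrow} for a conjugate $g$ of $w$ if nearest-point projection to the axis of $g$ sends $\bigcup_jP_j$ into a set of $\ell$ consecutive vertices. A \emph{move} replaces one $P_j$ by $g^{\pm1}P_j$, provided that the old and new tuples are both configurations narrow for $g$.
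\end{definition}

The reverse of a move is a move. A half-tree that meets an axis contains a ray of it, so the half-trees of a narrow configuration are disjoint from the axis.

\begin{lemma}\label{lem:separate}
For each $m\ge1$ there is a configuration $\mathcal P=(P_0,\dots,P_m)$ with the following property. For every non-empty $S\subseteq\{1,\dots,m\}$, finitely many moves lead from $\mathcal P$ to a configuration in which an edge of $T$ separates the half-trees indexed by $S$ from the others.
\end{lemma}

\begin{proof}
Index the axis of $w$ as $(v_i)_{i\in\Z}$, with $wv_i=v_{i+\ell}$, so that $v_1$ is its first vertex of height $1$. All earlier vertices have height at most $0$, and the first vertex of height $2$ is $v_{\ell+1}\ne v_2$. So the edges are directed as
\[
v_{-1}\longrightarrow v_0\longrightarrow v_1\longleftarrow v_2 .
\]
Choose $s\in G$ with $sv_{-1}=v_2$ and $sv_0=v_1$. The vertices $o_i=s^iv_0$ form a directed line, which we call the \emph{spine}.

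Cut $T$ at the edge $v_{-1}v_0$ into half-trees $H\ni v_{-1}$ and $O\ni v_0$. Since $v_2\ne v_0$, we have $v_{-1}\neq o_{-1}$, so $H$ is a branch off the spine at $o_0$. On the axis of $w$, the half-tree $H$ consists of the points projecting to indices $\le-1$. Likewise $sH$ consists of those projecting to indices $\ge2$.

\emph{Step 1: there is a half-tree $P$ with $u^kP\subset H$ for all $k\in\Z$, where $u=s^{-1}w$.}
We have $wO\subset sH$, so $uO\cap O=\emptyset$. Let $A$ be the fixed subtree of $u$ if $u$ is elliptic, and its axis otherwise. If $A$ met $O$, then $O$ would contain a fixed point or a ray of the axis, and would meet $uO$. So $A\cap O=\emptyset$.

Let $x$ be the vertex of $A$ nearest to $O$, and let $e$ be the edge at $x$ leading towards $O$. Then $u^kO$ lies in the branch off $A$ beyond $u^ke$. If $u$ is elliptic, choose an edge $e'$ at $x$ that is incoming if $e$ is outgoing, and outgoing if $e$ is incoming. If $u$ is hyperbolic, choose an edge $e'\neq e$ at $x$ that is not in $A$. In both cases the half-tree $P$ beyond $e'$ misses every $u^kO$, as required.

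\emph{Step 2: sliding.}
Call a half-tree of the form $s^iu^kP\subset s^iH$ a \emph{carrier at $o_i$}. We have
\[
u^kP\subset H,\qquad wu^kP=su^{k+1}P\subset sH .
\]
So on the axis of $w$, the half-tree $u^kP$ projects to an index in $[2-\ell,-1]$, and its image under $w$ projects to an index in $[2,\ell-1]$. Points outside $H\cup sH$ project to $v_0$ or $v_1$. Translating by $s^i$, we see that applying $s^iws^{-i}$ to a carrier at $o_i$ is a move, provided the other half-trees miss $s^iH\cup s^{i+1}H$. It produces a carrier at $o_{i+1}$.

\emph{Step 3: starting a carrier.}
Let $z=a_{v_0}^{\,n^\ell}$ and $w'=zwz^{-1}$. By (T2), $z$ fixes $v_{-\ell},\dots,v_0$ and moves $v_1$. Let $H'$ be the branch at $o_0$ containing $zv_1$. It is off the spine and disjoint from $H$.

Consider projection to the axis $(zv_i)$ of $w'$. The half-tree $P$ projects to the same vertex as before, with index in $[2-\ell,-1]$. Hence $w'P$ projects to an index in $[2,\ell-1]$, and $w'P\subset H'$. Points outside $H\cup H'$ project to $v_0$. So replacing $s^jw'P$ by the carrier $s^jP$ is a move, provided the other half-trees miss $s^jH\cup s^jH'$.

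Finally, put $P_j=s^jw'P\subset s^jH'$ for $0\le j\le m$. The branches $s^iH$ and $s^iH'$, for $i\in\Z$, are pairwise disjoint. Given $S$, treat its elements one at a time. Turn $P_j$ into a carrier by Step 3 and slide it along the spine by Step 2. Stop the first carrier at $o_{m+|S|}$, the second at $o_{m+|S|-1}$, and so on. The provisos in Steps 2 and 3 hold at each stage. At the end, the edge $o_mo_{m+1}$ gives the required separation.
\end{proof}

We now turn moves into complexes. In each $P_j$ of the configuration $\mathcal P$, mark a vertex $f_j$ at distance more than $|w|$ from the complement of $P_j$. Choose it so that the edge at $f_j$ leading towards this complement is incoming. Also mark a vertex $\gamma_j$ of $\tilde K$ over $f_j$. When a move applies $g^{\pm1}$ to $P_j$, we apply it to $f_j$ and $\gamma_j$ as well. The \emph{hull} of a configuration is the finite subtree spanned by the $f_j$. They are its leaves.

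\begin{construction}\label{con:block}
Consider a move using the conjugate $g$ of $w$, with hulls $\tau^-$ before and $\tau^+$ after. The cover $K_g=\langle g\rangle\backslash\tilde K$ is a bundle of oriented lines over the graph $\langle g\rangle\backslash T$, which is a cycle of length $\ell$ with trees attached. The word $w$ closes up in $K_g$ along a loop $\omega$ that generates $\pi_1K_g$.

By narrowness, $\tau^-$ and $\tau^+$ each embed in $\langle g\rangle\backslash T$, and we identify them with their images. The marked vertices before and after the move have the same images. Let $\Lambda$ be the union of the projection of $\omega$ with the geodesics from the $f_j$ to the cycle. It is connected and contains the cycle and both hulls. Each $f_j$ is a leaf of $\Lambda$, because $\omega$ stays within distance $|w|$ of the cycle.

Over each edge of $\Lambda$, choose a connected chain of 2-cells of $K_g$ containing all $b$-edges of $\omega$ over that edge. Over each vertex, choose a connected subcomplex of its $a$-line containing the sides of the adjacent chains and the part of $\omega$ in that line. Make these choices unbounded to the left exactly over $\tau^-$, and unbounded to the right exactly over $\tau^+$. The \emph{block} $B\looparrowright X$ of the move is their union together with a $w$-cell attached along $\omega$.
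\end{construction}

Before the $w$-cell is attached, we have a graph of contractible spaces over $\Lambda$. This is homotopy equivalent to a circle, with $\omega$ as generator. So $B$ is contractible. Outside a compact set, $B$ consists of two disjoint ends
\[
\tau^-\times(-\infty,-R]\qquad\text{and}\qquad\tau^+\times[R,\infty),
\]
in the coordinates of $\tilde K$. The whole $a$-line over $f_j$ lies in $B$ and runs from one end to the other. No $b$-edge of $B$ leaves this line.

Call a presentation $\langle x_1,\dots,x_k\mid r_1,\dots,r_m\rangle$ \emph{ordered} if $k\ge1$, every generator occurs in some relator, and each relator has the form $x_{i_1}\cdots x_{i_s}$ with $i_1<\dots<i_s$ and $s\ge0$.

\begin{lemma}\label{lem:ordered}
Every finite connected 2-complex is homotopy equivalent to the complex of an ordered presentation.
\end{lemma}

\begin{proof}
Start from a presentation complex with at least one generator. For each generator $y$, add a generator $\bar y$ and the relator $y\bar y$. Replace each occurrence of $y^{-1}$ in an original relator by a new generator $x$, adding the relator $yx$. Replace each occurrence of $y$ by a new generator $x$, adding the relator $\bar yx$. These are elementary expansions followed by homotopies of attaching maps. List the generators $y$ first, then the $\bar y$, and then the $x$ in order of occurrence.
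\end{proof}

\begin{construction}\label{con:main}
Fix an ordered presentation and let $S_i=\{j: x_i\text{ occurs in }r_j\}$. Start at the configuration $\mathcal P$ of Lemma \ref{lem:separate}. For $i=1,\dots,k$ in turn, perform the moves that separate $S_i$, and then undo them in reverse order. This gives a cyclic sequence of configurations $\mathcal P_c$, for $c\in\Z/d$, with $\mathcal P_0=\mathcal P$. All marks return to their initial positions. Let $\tau_c$ be the hull of $\mathcal P_c$, and let $B_c$ be the block of the move from $\mathcal P_{c-1}$ to $\mathcal P_c$.
\begin{enumerate}[label=(\roman*)]
\item Choose large powers $N_c$ of $n(n+1)$ and an irrational $\theta\in(0,1)$. Cut off the right end of $B_c$ at $\tau_c\times\{\theta+N_c/2\}$, and the left end of $B_{c+1}$ at $\tau_c\times\{\theta-N_c/2\}$. Glue these two slices by $a^{N_c}$, using (T1). Since $a^{N_c}$ is a deck transformation of $\tilde K$, the cut cells reassemble to whole cells. We obtain a finite complex immersed in $X$.
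\item For each $i$, consider the slice at the configuration that separates $S_i$. The separating edge lies in the hull, and the slice crosses exactly one 2-cell over that edge. Delete this open 2-cell.
\end{enumerate}
Call the result $Y_0\looparrowright X$. The lines over $f_0,\dots,f_m$ join up to form disjoint $a$-circles $C_0,\dots,C_m$, and no $b$-edge of $Y_0$ leaves these circles.
\end{construction}

\begin{proposition}\label{prop:graph}
The complex $Y_0$ is homotopy equivalent to a graph with fundamental group free on $x_0,x_1,\dots,x_k$. The circle $C_0$ represents $x_0$, and $C_j$ represents $r_jx_0$ for $j\ge1$. The $N_c$ can be chosen so that every $C_j$ has a length allowed in Lemma \ref{lem:cap}.
\end{proposition}

\begin{proof}
Each truncated block is contractible. It remains so after step (ii), which only removes half-cells having a free side on a slice. Consecutive blocks are glued along a tree, except at the $k$ slices of step (ii). At the $i$th of these they are glued along two trees, one containing the $f_j$ with $j\in S_i$ and the other containing the remaining $f_j$. So $Y_0$ is homotopy equivalent to a cycle of length $d$ in which $k$ edges have been doubled.

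The circle $C_j$ crosses each slice once, at $f_j$. Since $0$ lies in no $S_i$, the circle $C_0$ traces a cycle $x_0$ that uses one edge from each doubled pair. Base this cycle at $\mathcal P_0$. Let $x_i$ be the loop that follows $x_0$ up to the $i$th pair, crosses its other edge, and returns backwards along $x_0$. The loops $x_0,\dots,x_k$ form a free basis. The circle $C_j$ uses the other edge of the $i$th pair exactly when $j\in S_i$. It therefore represents the product of these $x_i$ in increasing order, followed by $x_0$. This is $r_jx_0$.

It remains to compute lengths. Let $\eta_{cj}$ be the height of $f_j$ in $\mathcal P_c$. The positions of $\gamma_j$ before and after a move have the same image in its block, so each block has one marked vertex on $C_j$. The marked vertices of $B_c$ and $B_{c+1}$ differ by translation through $N_c$, along a line whose edges have length $\lambda^{\eta_{cj}}$. Hence $C_j$ has
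\[
\sum_{c\in\Z/d}N_c\,\lambda^{-\eta_{cj}}
\]
edges. Take $N_0=(n(n+1))^e$ with $e$ large, and take all other $N_c$ to be much larger powers of $n(n+1)$. The sum is then
\[
L_j\,n^{e+\eta_{0j}}(n+1)^{e-\eta_{0j}},\qquad L_j\equiv1\pmod{n(n+1)},
\]
and both exponents exceed $|w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $Z$ be a finite connected 2-complex. Choose an ordered presentation for it by Lemma \ref{lem:ordered}, and form $Y_0$ as in Proposition \ref{prop:graph}. For each $j$, Lemma \ref{lem:cap} provides a contractible $D_j\looparrowright X$ containing an $a$-circle of the same length as $C_j$. Glue $D_j$ to $Y_0$ by identifying these two circles, and call the result $Y$.

At the vertices of $C_j$, the $b$-edges of $Y_0$ are all incoming and those of $D_j$ are all outgoing. So the 1-skeleton of $Y$ is immersed. Every 2-cell contains a $b$-edge, and no $b$-edges were identified, so no two 2-cells have acquired the same boundary. Thus $Y\looparrowright X$.

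Since each $D_j$ is contractible, $Y$ is homotopy equivalent to $Y_0$ with a disc attached along each $C_j$. By Proposition \ref{prop:graph}, this has the homotopy type of the presentation complex of
\[
\langle x_0,x_1,\dots,x_k\mid x_0,\ r_1x_0,\ \dots,\ r_mx_0\rangle .
\]
Collapsing the disc bounded by $x_0$ gives the complex of $\langle x_1,\dots,x_k\mid r_1,\dots,r_m\rangle$. Hence $Y\simeq Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M.~A. Blufstein and E.~G. Minian, \emph{A 2-complex with contracting non-positive immersions and positive maximal irreducible curvature}, Groups Geom. Dyn. \textbf{20} (2026), 617--625.

\bibitem{CGLMS} A. Carderi, D. Gaboriau, F. Le Ma\^itre and Y. Stalder, \emph{On the space of subgroups of Baumslag--Solitar groups I: perfect kernel and phenotype}, arXiv:2210.14990.

\bibitem{CW} M. Chemtov and D.~T. Wise, \emph{Nonpositive towers in Bing's neighbourhood}, arXiv:2210.01395.

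\bibitem{FLMS} P. Fima, F. Le Ma\^itre, S. Moon and Y. Stalder, \emph{A characterization of high transitivity for groups acting on trees}, arXiv:2003.11116.

\bibitem{Fisher} W. Fisher, \emph{Contractible complexes and non-positive immersions}, arXiv:2210.02304.

\bibitem{HW} J. Helfer and D.~T. Wise, \emph{Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups}, Int. Math. Res. Not. IMRN (2016), 2813--2827.

\bibitem{Lazard} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem{LW} L. Louder and H. Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. \textbf{60} (2017), 604--612.

\bibitem{MS} C.~F. Miller III and P.~E. Schupp, \emph{Some presentations of the trivial group}, in Groups, Languages and Geometry, Contemp. Math. \textbf{250}, Amer. Math. Soc., 1999, 113--115.

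\bibitem{Stallings} J. Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem{Wilton} H. Wilton, \emph{Rational curvature invariants for 2-complexes}, arXiv:2210.09853.

\bibitem{Wise} D.~T. Wise, \emph{Coherence, local indicability and nonpositive immersions}, J. Inst. Math. Jussieu \textbf{21} (2022), 659--674.

\end{thebibliography}

\end{document}
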